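\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\X}{\mathrm X}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\tla}{\tilde{\boldsymbol\lambda}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf A short proof of Zorii's solvability criterion in the Gauss
variational problem for infinite dimensional vector measures}
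\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zorii found necessary and sufficient conditions on the total charges
for the Gauss variational problem to be solvable on a condenser with
countably many plates, some of the negative plates being of infinite
capacity. We give a short proof of these results. On the plates of
infinite capacity the normalization is relaxed to an inequality. The
relaxed problem is solved by the direct method, and the criterion then
follows from the strict convexity of the energy along a segment.
Neither a completeness theorem nor a description of weighted extremal
potentials is needed. Several of the original hypotheses, among them
the continuity of the kernel off the diagonal and its decay at
infinity, turn out to be superfluous.

\vskip.2cm {\sl Subject classification}: 31C15.

\vskip.1cm {\sl Key words:} Gauss variational problem, vector measure,
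perfect kernel, convex relaxation
\end{abstract}

\section{Introduction}\label{sec:intr}

Minimizing the energy of a charge placed in an external field is a
problem that originates with Gauss. Ohtsuka~\cite{O} studied it for
vector measures with finitely many components on compact sets, where
vague compactness provides a minimizer. On a noncompact conductor part
of the charge may escape to infinity. Zorii~\cite{Z13} showed that this
does not happen on conductors of finite capacity, and in~\cite{Z14} she
investigated how much charge a conductor of infinite capacity can
retain. Our aim is to give a simpler proof of the main results
of~\cite{Z14}.

We first fix the notation. Let $\X$ be a locally compact Hausdorff
space. The real Radon measures on~$\X$ carry the {\it vague\/} topology,
that of pointwise convergence on continuous functions of compact
support. We write $\mathfrak M^+$ for the cone of positive measures,
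$\mathfrak M^+_E$ for those concentrated on~$E$, $S(\nu)$ for the
support of~$\nu$, and $\langle\psi,\nu\rangle:=\int\psi\,d\nu$. A {\it
kernel\/} is a symmetric, lower semicontinuous (l.s.c.) function
$\kappa:\X\times\X\to[0,\infty]$. It defines potentials and mutual
energies
\[
\kappa(x,\nu):=\int\kappa(x,y)\,d\nu(y),\qquad
\kappa(\nu,\nu_1):=\int\kappa\,d(\nu\otimes\nu_1).
\]
Our kernels are {\it strictly positive definite}, so that the signed
measures of finite energy form a pre-Hilbert space~$\E$ with the norm
$\|\nu\|:=\kappa(\nu,\nu)^{1/2}$. Put $\E^+:=\E\cap\mathfrak M^+$ and
$\E^+_E:=\E\cap\mathfrak M^+_E$. The {\it interior capacity\/} of~$E$ is
\[
C(E):=1\big/\inf\bigl\{\|\nu\|^2:\ \nu\in\E^+_E,\ \nu(E)=1\bigr\},
\]
and {\it nearly everywhere\/} (n.e.) means outside a set of interior
capacity zero.

A {\it condenser\/} is a countable, locally finite family
$\bA=(A_i)_{i\in I}$ of closed sets, the {\it plates}, together with a
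partition $I=I^+\cup I^-$ for which the sets
$A^\pm:=\bigcup_{i\in I^\pm}A_i$ are disjoint. Plates of the same sign
may overlap. Put $\alpha_i:=\pm1$ for $i\in I^\pm$. Let $\E^+(\bA)$ be
the set of all vector measures
$\bmu=(\mu^i)_{i\in I}\in\prod_{i\in I}\mathfrak M^+_{A_i}$ with
$\sum_{i,j}\kappa(\mu^i,\mu^j)<\infty$, equipped with the product of the
vague topologies. In the external field of a signed measure $\chi\in\E$,
such a $\bmu$ has the {\it weighted energy}
\begin{equation}\label{G}
G(\bmu):=\sum_{i,j\in I}\alpha_i\alpha_j\kappa(\mu^i,\mu^j)
+2\sum_{i\in I}\alpha_i\kappa(\chi,\mu^i).
\end{equation}
Let $g$ be a finite continuous function on $A^+\cup A^-$ with
$g_{\inf}:=\inf g>0$, and let $\ba=(a_i)_{i\in I}$ satisfy $a_i>0$ and
$|\ba|:=\sum_ia_i<\infty$. The {\it Gauss variational problem\/} asks for
a minimizer of~$G$ subject to $\langle g,\mu^i\rangle=a_i$, $i\in I$.

Suppose that all plates of infinite capacity are negative. Zorii's
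answer~\cite[Theorems~7.1--7.3]{Z14}\footnote{The numbering of
\cite{Z14} follows arXiv:1207.0604.} involves the auxiliary problem in
which the charges on these plates are left free. The auxiliary problem
has a solution~$\tla$. If there is just one such plate~$A_\ell$, the
Gauss problem is solvable exactly when
$a_\ell\le\langle g,\tilde\lambda^\ell\rangle$. The full statements are
Theorems~\ref{th:aux}--\ref{th:one} below.

The proof in \cite{Z14} starts from a strong completeness theorem for
vector measures, taken from~\cite{Z13}. It proceeds through continuity
properties of potentials and a study of orthogonal projections
(Section~3 there), a theory of extremal measures, that is, of strong and
vague limits of minimizing nets (Section~9), and estimates of the charge
near infinity (Section~10). It ends with two-sided inequalities for the
weighted potential of an extremal measure, one of which requires an
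exhaustion of~$A_\ell$ by compact sets (Sections~12 and~13). Scalar
counterparts of the criterion, for sets and fields more general than
those considered here, were later obtained from the theories of inner
balayage and pseudo-balayage; see \cite[Theorem~2.6]{Zbal} and
\cite{Zps,ZFug}. We know of no other proof in the vector setting.

The present proof rests on three observations.
\begin{itemize}
\item[(1)] On a plate of finite capacity, $g$ is majorized by a
potential. Lower semicontinuity, applied to $g$ and to the difference of
the two functions, shows at once that no charge is lost there
(Lemma~\ref{l:cont}).
\item[(2)] The auxiliary problem can first be solved under a bound on
the energy. Removing charge preserves such a bound, and this one
variation yields a mass estimate that does not depend on it
(Lemma~\ref{l:H}).
\item[(3)] Replacing $\langle g,\mu^\ell\rangle=a_\ell$ by
$\langle g,\mu^\ell\rangle\le a_\ell$ does not change the infimum, and
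the new infimum is attained. A minimizer either carries the full charge,
and solves the Gauss problem, or does not, and then by convexity solves
the auxiliary one (Sections~\ref{sec:p2} and~\ref{sec:p3}).
\end{itemize}
From potential theory we use only the classical facts on scalar measures
recalled in Section~\ref{sec:prel}.

The scheme in~(3) is well known from Thomas--Fermi theory, where it is
due to Lieb and Simon~\cite{LS}; see \cite[Section~2]{LW} for a recent
application to Riesz energies. The device in~(1) is the one by which
dominated convergence is deduced from Fatou's lemma (cf.\
Pratt~\cite{P}), and the variation in~(2) is standard (cf.\
\cite[Section~3.1]{ZFug}). From Zorii's work \cite{Z13,Z14} we keep the
mapping~$R$ and formula~(\ref{GR}), the energy estimate in
Lemma~\ref{l:exist}, the comparison with an equilibrium measure in
Lemma~\ref{l:mass}, and the addition of measures of small energy in
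Lemma~\ref{l:relax}. Classes defined by inequality constraints occur in
her completeness theorems, where consistency of the kernel is likewise
used to pass from vague to weak convergence; see
\cite[Section~11]{Zcap}.

\begin{example}
The Riesz kernel $|x-y|^{\alpha-n}$, $0<\alpha<n$, on $\mathbb R^n$,
$n\ge2$, is perfect and satisfies the generalized maximum principle
\cite[Chapter~I]{L}. Let $g=1$, ${\rm dist}(A^+,A^-)>0$ and
$\chi^+(\mathbb R^n)<\infty$, and let $A_\ell$, $\ell\in I^-$, be the
only plate of infinite capacity. Provided that admissible measures
exist, Theorem~\ref{th:one} shows that the Gauss problem is solvable
if and only if $a_\ell\le\tilde\lambda^\ell(\mathbb R^n)$. Here, unlike
in~\cite{Z14}, the support of~$\chi$ is unrestricted and $A_\ell$ may
meet other negative plates.
\end{example}

Sections~\ref{sec:prel}--\ref{sec:vector} contain the background and
four short lemmas. The hypotheses and the theorems are stated in
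Sections~\ref{sec:standing} and~\ref{sec:main}, and the proofs occupy
Sections~\ref{sec:direct}--\ref{sec:p3}.

\section{Preliminaries}\label{sec:prel}

Positive Radon measures are regarded as Borel measures that are inner
regular with respect to compact sets.\footnote{Thus ``almost
everywhere'' (a.e.) corresponds to ``locally almost everywhere''
in~\cite{B}. The convention does not affect integrals of nonnegative
l.s.c.\ functions, and no countability assumption on $\X$ is made.}
The following facts are standard; see \cite{B} and
\cite[Sections~1,~2]{F1}. For $\nu,\nu_1\in\mathfrak M^+$ the potential
$\kappa(\cdot,\nu)$ is l.s.c., and
\[
\kappa(\nu,\nu_1)=\int\kappa(x,\nu)\,d\nu_1(x)=\int\kappa(x,\nu_1)\,d\nu(x).
\]
The energy is vaguely l.s.c.\ on $\mathfrak M^+$. If $F$ is closed, then
$\mathfrak M^+_F$ is vaguely closed, and
$\nu\mapsto\langle\psi,\nu\rangle$ is vaguely l.s.c.\ on it for every
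l.s.c.\ $\psi:F\to[0,\infty]$. A subset of $\mathfrak M^+$ on which
$\nu(K)$ is bounded for each compact~$K$ is vaguely relatively compact.

Since $\kappa\ge0$, the norm is monotone on $\E^+$. Normalizing the
traces of $\nu\in\E^+$ on compact sets, we therefore get
\begin{equation}\label{cap}
\nu(K)^2\le C(K)\,\|\nu\|^2\quad\text{for every compact }K.
\end{equation}
Here $C(K)<\infty$, because the energy is l.s.c.\ and strictly positive
on the vaguely compact set of probability measures on~$K$. We note two
consequences of~(\ref{cap}). A Borel set of interior capacity zero is
null for every $\nu\in\E^+$, and the balls
\[
B_b:=\{\nu\in\E^+:\ \|\nu\|\le b\},\qquad 0\le b<\infty,
\]
are vaguely compact.

\begin{definition}\label{def:perfect}
A strictly positive definite kernel is {\it perfect\/} if, for every
$\xi\in\E$ and every~$b$, the function $\nu\mapsto\kappa(\xi,\nu)$ is
vaguely continuous on~$B_b$.
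\end{definition}

This is Fuglede's consistency condition in the form (C$_2$) of
\cite[Section~2.1]{Z14}. For its equivalence with the formulation by
strong Cauchy nets, see~\cite{F1,F2}.

\begin{definition}
A kernel satisfies the {\it generalized maximum principle\/} with a
constant $h\ge1$ if, for compactly supported $\nu\in\mathfrak M^+$, the
inequality $\kappa(\cdot,\nu)\le1$ on $S(\nu)$ implies
$\kappa(\cdot,\nu)\le h$ on~$\X$.
\end{definition}

\begin{theorem}[Fuglede {\cite[Theorem~4.1]{F1}}]\label{th:F}
If $\kappa$ is perfect and $F$ is closed with $C(F)<\infty$, then there
is $\theta_F\in\E^+_F$ such that $\kappa(\cdot,\theta_F)\ge1$ n.e.\
on~$F$ and $\kappa(\cdot,\theta_F)\le1$ on $S(\theta_F)$.
\end{theorem}

The kernel is assumed to be perfect from now on.

\section{Two lemmas on scalar measures}\label{sec:scalar}

\begin{lemma}\label{l:cont}
Let $F$ be closed and $u:F\to[0,\infty)$ continuous. If
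$u\le\kappa(\cdot,\xi)$ n.e.\ on~$F$ for some $\xi\in\E^+$, then
$\nu\mapsto\langle u,\nu\rangle$ is finite and vaguely continuous on
$B_b\cap\E^+_F$ for every~$b$.
\end{lemma}

\begin{proof}
The function $v:=\max\{\kappa(\cdot,\xi)-u,0\}$ is l.s.c.\ on~$F$, and
$u+v=\kappa(\cdot,\xi)$ n.e.\ on~$F$. Hence
\[
\langle u,\nu\rangle+\langle v,\nu\rangle=\kappa(\xi,\nu)
\quad\text{for all }\nu\in B_b\cap\E^+_F.
\]
Both terms on the left are nonnegative and l.s.c.\ in~$\nu$. Their sum
is finite and continuous by Definition~\ref{def:perfect}, so each of
them is finite and continuous.
\end{proof}

\begin{lemma}\label{l:mass}
Let $\kappa$ satisfy the generalized maximum principle with the
constant~$h$. If $\omega,\nu\in\E^+$ and
$\kappa(\cdot,\omega)\le\kappa(\cdot,\nu)$ $\omega$-a.e., then
$\omega(\X)\le h\nu(\X)$.
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of the Borel set where
$\kappa(\cdot,\omega)\le\kappa(\cdot,\nu)$. The potential of $\theta_K$
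is at least~$1$ $\omega$-a.e.\ on~$K$ and at most~$h$ everywhere. As
$\theta_K$ is concentrated on~$K$,
\[
\omega(K)\le\kappa(\theta_K,\omega)\le\kappa(\theta_K,\nu)\le h\nu(\X).
\]
Now take the supremum over~$K$.
\end{proof}

\section{Vector measures; convexity and semicontinuity of the weighted
energy}\label{sec:vector}

Since $\bA$ is locally finite, the sums
\[
R\bmu^\pm:=\sum_{i\in I^\pm}\mu^i,\qquad R\bmu:=R\bmu^+-R\bmu^-
\]
are Radon measures depending vaguely continuously on
$\bmu\in\prod_i\mathfrak M^+_{A_i}$. As $A^+\cap A^-=\varnothing$, the
total variation of $R\bmu$ is $|R\bmu|=\sum_i\mu^i$. By monotone
convergence,
\begin{equation}\label{tot}
\sum_{i,j\in I}\kappa(\mu^i,\mu^j)=\kappa(|R\bmu|,|R\bmu|),\qquad
\sum_{i\in I}\langle g,\mu^i\rangle=\langle g,|R\bmu|\rangle.
\end{equation}
Thus $\E^+(\bA)$ is a convex cone, and it is the union of the sets
\[
\cB_b:=\Bigl\{\bmu\in\prod_{i\in I}\mathfrak M^+_{A_i}:\ |R\bmu|\in
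B_b\Bigr\},\qquad 0\le b<\infty.
\]
For $\bmu\in\E^+(\bA)$ we also have $\kappa(|\chi|,|R\bmu|)<\infty$.
Both series in~(\ref{G}) therefore converge absolutely, and
\begin{equation}\label{GR}
G(\bmu)=\|\chi+R\bmu\|^2-\|\chi\|^2.
\end{equation}

\begin{lemma}\label{l:convex}
Let $\bla$ minimize $G$ over a set $\cH\subset\E^+(\bA)$, and let
$\bmu\in\E^+(\bA)$ satisfy $G(\bmu)\le G(\bla)$. If
$(1-t)\bla+t\bmu\in\cH$ for some $t\in(0,1)$, then $R\bmu=R\bla$ and
\[
\sum_{i\in I}\langle g,\mu^i\rangle=\sum_{i\in I}\langle
g,\lambda^i\rangle.
\]
This applies, in particular, to any two minimizers over a convex set.
\end{lemma}

\begin{proof}
By (\ref{GR}),
\[
G(\bla)\le G\bigl((1-t)\bla+t\bmu\bigr)
=(1-t)G(\bla)+tG(\bmu)-t(1-t)\|R\bla-R\bmu\|^2.
\]
This forces $R\bla=R\bmu$, and it remains to use~(\ref{tot}).
\end{proof}

\begin{lemma}\label{l:compact}
Each $\cB_b$ is vaguely compact, and $G$ is vaguely l.s.c.\ on it.
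\end{lemma}

\begin{proof}
If $\bmu\in\cB_b$, then $R\bmu^\pm$ and all the $\mu^i$ belong to~$B_b$.
So $\cB_b$ is a closed subset of the compact product
$\prod_i(B_b\cap\mathfrak M^+_{A_i})$. On $\cB_b$, the function
\[
\|\chi+R\bmu\|=\sup_{\xi\in\E,\ \|\xi\|\le1}
\bigl[\kappa(\xi,\chi)+\kappa(\xi,R\bmu^+)-\kappa(\xi,R\bmu^-)\bigr]
\]
is a supremum of continuous functions by Definition~\ref{def:perfect}.
Now apply~(\ref{GR}).
\end{proof}

\section{Gauss variational problem. Standing
assumptions}\label{sec:standing}

For $I^+\subseteq J\subseteq I$ put $|\ba_J|:=\sum_{j\in J}a_j$ and
\[
\cA_J:=\bigl\{\bmu\in\E^+(\bA):\ \langle g,\mu^j\rangle=a_j\ \text{ for
all }j\in J\bigr\}.
\]
The problem of minimizing $G$ over the convex set $\cA_J$ will be called
the {\it $J$-problem}. The Gauss problem is the $I$-problem, and
$\mathcal S_\kappa(\bA,g,\chi)$ denotes the set of those $\ba$ for which
it is solvable.

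Besides the conventions of Section~\ref{sec:intr}, the following
hypotheses remain in force to the end of the paper.
\begin{itemize}
\item[(a)] The kernel is perfect and satisfies the generalized maximum
principle with a constant $h\ge1$. Moreover, $\kappa\le M$ on
$A^+\times A^-$ for some $M\in[0,\infty)$.
\item[(b)] For each $i\in I$, either $g$ is bounded on~$A_i$, or
$g^{r_i}\le\kappa(\cdot,\nu_i)$ n.e.\ on~$A_i$ for some
$r_i\in[1,\infty)$ and $\nu_i\in\E$.
\item[(c)] $\chi^+(\X)<\infty$.
\item[(d)] $\cA_I\ne\varnothing$; equivalently, $\inf_{\cA_I}G<\infty$.
\end{itemize}

\begin{remark}\label{rem:hyp}
All of this is assumed in \cite[Sections~5,~6]{Z14}. That paper requires
in addition that $\X$ be noncompact, that $\kappa$ be continuous off the
diagonal, that $\kappa(\cdot,y)\to0$ locally uniformly as $y$ tends to
infinity, that $r_i>1$, that $\chi^-(\X)<\infty$, and that
$S(\chi^\pm)\cap A^\mp=\varnothing$. We use none of these conditions.
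\end{remark}

\section{Description of the set $\mathcal S_\kappa(\bA,g,\chi)$. Main
results}\label{sec:main}

\begin{theorem}\label{th:aux}
Let $I^+\subseteq J\subseteq I$ and $C(A_j)<\infty$ for all $j\in J$.
Then the solutions of the $J$-problem form a nonempty, vaguely compact
set. Each solution $\tla$ satisfies
\begin{equation}\label{H}
|R\tla|(\X)\le H:=h\bigl[\chi^+(\X)+2|\ba_J|g_{\inf}^{-1}\bigr],
\end{equation}
and $\langle g,\tilde\lambda^i\rangle<\infty$ for all $i\in I$.
\end{theorem}

For the next two theorems, put $L:=\{\ell\in I:\ C(A_\ell)=\infty\}$ and
assume that $\varnothing\ne L\subseteq I^-$. Let $\tla$ be any solution
of the $(I\setminus L)$-problem.

\begin{theorem}\label{th:many}
Suppose that
\begin{equation}\label{ge}
a_\ell\ge\langle g,\tilde\lambda^\ell\rangle\quad\text{for all }\ell\in L.
\end{equation}
Then $\inf_{\cA_I}G=\inf_{\cA_{I\setminus L}}G$, and the Gauss problem
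is solvable if and only if equality holds in~{\rm(\ref{ge})} for every
$\ell\in L$.
\end{theorem}

For $\nu\in\E$, let $P_F\nu$ denote the orthogonal projection of~$\nu$
onto~$\E^+_F$, that is, the point of this cone nearest to~$\nu$. The
cone being convex, there is at most one such point.

\begin{theorem}\label{th:one}
Let $L=\{\ell\}$. Then the number
\begin{equation}\label{Sigma}
\Sigma_\ell:=\langle g,\tilde\lambda^\ell\rangle
=\Bigl\langle g,P_{A_\ell}\Bigl(\chi+\sum_{i\ne\ell}
\alpha_i\tilde\lambda^i\Bigr)\Bigr\rangle
\end{equation}
does not depend on the choice of~$\tla$, and
\[
\ba\in\mathcal S_\kappa(\bA,g,\chi)\iff a_\ell\le\Sigma_\ell.
\]
\end{theorem}

\begin{remark}
By Remark~\ref{rem:hyp}, these statements contain Theorems~7.1, 7.2
and~7.3 of~\cite{Z14}, respectively. The last of those has the further
hypothesis that $A_\ell$ meets no other plate, which is not needed here.
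\end{remark}

\section{On the existence of minimizers}\label{sec:direct}

\begin{lemma}\label{l:g}
For each $i\in I$, the function $\nu\mapsto\langle g,\nu\rangle$ is
vaguely l.s.c.\ on $\E^+_{A_i}$, and it is finite whenever
$\nu(\X)<\infty$. If $C(A_i)<\infty$, it is vaguely continuous on
$B_b\cap\E^+_{A_i}$ for every~$b$.
\end{lemma}

\begin{proof}
Lower semicontinuity was recalled in Section~\ref{sec:prel}. In the
second case of~(b) we have
$g\le g_{\inf}^{1-r_i}\kappa(\cdot,\nu_i^+)$ n.e.\ on~$A_i$, and
Lemma~\ref{l:cont} gives both remaining assertions. If $g\le c$
on~$A_i$, finiteness is obvious. If also $C(A_i)<\infty$, then
Lemma~\ref{l:cont} applies with $\xi=c\,\theta_{A_i}$.
\end{proof}

\begin{lemma}\label{l:exist}
Let $\varnothing\ne\cH\subset\E^+(\bA)$. Suppose that $\cH\cap\cB_b$ is
vaguely closed for every~$b$ and that
$m:=\sup_{\bmu\in\cH}|R\bmu|(\X)<\infty$. Then the minimizers of $G$
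over~$\cH$ form a nonempty, vaguely compact set.
\end{lemma}

\begin{proof}
Fix $\bmu_0\in\cH$. If $\bmu\in\cH$ and $G(\bmu)\le G(\bmu_0)$, then
$\|R\bmu\|\le c:=\|\chi\|+\|\chi+R\bmu_0\|$ by~(\ref{GR}). Hence
\[
\bigl\|\,|R\bmu|\,\bigr\|^2=\|R\bmu\|^2+4\kappa(R\bmu^+,R\bmu^-)\le
c^2+Mm^2=:b^2.
\]
So $G$ has the same minimizers over $\cH$ as over $\cH\cap\cB_b$, and
Lemma~\ref{l:compact} applies.
\end{proof}

\section{Proof of Theorem~\ref{th:aux}}\label{sec:p1}

\begin{lemma}\label{l:H}
If $\bla$ minimizes $G$ over $\cA_J\cap\cB_b$ for some~$b$, then
$|R\bla|(\X)\le H$.
\end{lemma}

\begin{proof}
Put
\[
\omega:=\sum_{i\notin J}\lambda^i,\qquad \nu:=\chi^++R\bla^+,\qquad
E:=\{x\in\X:\ \kappa(x,\omega)>\kappa(x,\nu)\}.
\]
For $0<t<1$, form $\bla_t$ from $\bla$ by subtracting $t\lambda^i|_E$
from each component $\lambda^i$ with $i\notin J$. No component
increases, and those indexed by~$J$ are unchanged, so
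$\bla_t\in\cA_J\cap\cB_b$. Since $I\setminus J\subseteq I^-$, we have
$R\bla_t=R\bla+t\omega|_E$. Therefore
\[
0\le G(\bla_t)-G(\bla)=2t\,\kappa(\chi+R\bla,\omega|_E)+t^2\|\omega|_E\|^2.
\]
Divide by $t$ and let $t\to0$. As $\chi+R\bla\le\nu-\omega$ and
$\kappa\ge0$, we get
\[
0\le\kappa(\chi+R\bla,\omega|_E)\le
\int_E\bigl[\kappa(x,\nu)-\kappa(x,\omega)\bigr]\,d\omega(x).
\]
Both potentials are $\omega$-integrable, and the integrand is strictly
negative on~$E$. Thus $\omega(E)=0$, and Lemma~\ref{l:mass} gives
$\omega(\X)\le h\nu(\X)$. Finally, $\lambda^j(\X)\le a_jg_{\inf}^{-1}$
for $j\in J$, and $I^+\subseteq J$. Hence
\[
|R\bla|(\X)\le|\ba_J|g_{\inf}^{-1}
+h\bigl[\chi^+(\X)+|\ba_J|g_{\inf}^{-1}\bigr]\le H.\qedhere
\]
\end{proof}

Let $\cH:=\{\bmu\in\cA_J:\ |R\bmu|(\X)\le H\}$. The sets
$\cA_J\cap\cB_b$ are vaguely closed by Lemma~\ref{l:g}. So are the sets
$\cH\cap\cB_b$, the total mass being l.s.c.

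Any $\bmu\in\cA_J$ belongs to some $\cB_b$. By Lemma~\ref{l:compact},
$G$ has a minimizer $\bla$ over $\cA_J\cap\cB_b$. Then
$G(\bla)\le G(\bmu)$, and $\bla\in\cH$ by Lemma~\ref{l:H}. Since
$\cA_J\supseteq\cA_I\ne\varnothing$, it follows that
$\cH\ne\varnothing$ and $\inf_{\cH}G=\inf_{\cA_J}G$. Lemma~\ref{l:H}
also shows that every solution of the $J$-problem lies in~$\cH$.

The solutions are thus precisely the minimizers of $G$ over~$\cH$, and
by Lemma~\ref{l:exist} they form a nonempty, vaguely compact set. They
satisfy~(\ref{H}), so that $\langle g,\tilde\lambda^i\rangle<\infty$ by
Lemma~\ref{l:g}.\hfill$\square$

\section{Proof of Theorem~\ref{th:many}}\label{sec:p2}

Introduce the relaxed class
\[
\cR:=\bigl\{\bmu\in\cA_{I\setminus L}:\ \langle g,\mu^\ell\rangle\le
a_\ell\ \text{ for all }\ell\in L\bigr\},
\]
so that $\cA_I\subseteq\cR\subseteq\cA_{I\setminus L}$. The next lemma
does not require~(\ref{ge}).

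\begin{lemma}\label{l:relax}
$\inf_{\cA_I}G=\inf_{\cR}G$.
\end{lemma}

\begin{proof}
Let $\bmu\in\cR$ and $\varepsilon>0$. Each $A_\ell$, $\ell\in L$,
carries probability measures of arbitrarily small energy. The integral
of~$g$ against such a measure is at least $g_{\inf}$, and it is finite
by Lemma~\ref{l:g}. Rescaling, we find $\tau^\ell\in\E^+_{A_\ell}$ with
\[
\langle g,\tau^\ell\rangle=a_\ell-\langle g,\mu^\ell\rangle,\qquad
\|\tau^\ell\|\le\varepsilon a_\ell.
\]
The measure $\tau:=\sum_{\ell\in L}\tau^\ell$ has energy
$\sum_{k,\ell}\kappa(\tau^k,\tau^\ell)\le\varepsilon^2|\ba|^2$. Adding
$\tau^\ell$ to $\mu^\ell$ for each $\ell\in L$ therefore produces
$\bmu_\varepsilon\in\cA_I$ with
$\|R\bmu_\varepsilon-R\bmu\|=\|\tau\|\le\varepsilon|\ba|$.
By~(\ref{GR}), $G(\bmu_\varepsilon)\to G(\bmu)$ as $\varepsilon\to0$.
\end{proof}

Assume (\ref{ge}). Then $\tla\in\cR$, and Lemma~\ref{l:relax} gives
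\[
\inf_{\cA_I}G=\inf_{\cR}G=G(\tla)=\inf_{\cA_{I\setminus L}}G.
\]
If equality holds throughout (\ref{ge}), then $\tla\in\cA_I$, and $\tla$
solves the Gauss problem.

Conversely, let $\bla$ solve the Gauss problem. Then $\bla$ and $\tla$
both minimize $G$ over the convex set $\cA_{I\setminus L}$, so
Lemma~\ref{l:convex} yields
$\sum_i\langle g,\tilde\lambda^i\rangle=\sum_ia_i<\infty$. Since
$\langle g,\tilde\lambda^i\rangle\le a_i$ for all $i\in I$, none of
these inequalities can be strict.\hfill$\square$

\section{Proof of Theorem~\ref{th:one}}\label{sec:p3}

Replacing $\tilde\lambda^\ell$ by any element of $\E^+_{A_\ell}$ keeps
$\tla$ in $\cA_{I\setminus L}$. By (\ref{GR}), $\tilde\lambda^\ell$ is
therefore the point of $\E^+_{A_\ell}$ nearest to
$\chi+\sum_{i\ne\ell}\alpha_i\tilde\lambda^i$, which proves the second
equality in~(\ref{Sigma}). Next, for every $\bmu\in\cA_{I\setminus L}$,
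\begin{equation}\label{single}
\sum_{i\in I}\langle g,\mu^i\rangle=\langle
g,\mu^\ell\rangle+\sum_{i\ne\ell}a_i.
\end{equation}
By Lemma~\ref{l:convex}, $\Sigma_\ell$ is thus the same for all
solutions~$\tla$. It is finite by Theorem~\ref{th:aux}.

If $a_\ell>\Sigma_\ell$, the Gauss problem has no solution by
Theorem~\ref{th:many}.

Let $a_\ell\le\Sigma_\ell$. The class $\cR$ is nonempty, the sets
$\cR\cap\cB_b$ are vaguely closed by Lemma~\ref{l:g}, and
$|R\bmu|(\X)\le|\ba|g_{\inf}^{-1}$ on~$\cR$. By Lemma~\ref{l:exist}, $G$
has a minimizer $\bga$ over~$\cR$. Since
$\cR\subseteq\cA_{I\setminus L}$, we have $G(\tla)\le G(\bga)$.

Suppose that $\langle g,\gamma^\ell\rangle<a_\ell$. Then
$(1-t)\bga+t\tla\in\cR$ for small $t>0$. Lemma~\ref{l:convex}
and~(\ref{single}) now give
$\langle g,\gamma^\ell\rangle=\Sigma_\ell\ge a_\ell$, a contradiction.
Hence $\bga\in\cA_I$. As $\cA_I\subseteq\cR$, the measure $\bga$ solves
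the Gauss problem.\hfill$\square$

\end{document}
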